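# Liouville Correspondence at All Times for Two Coupled Spins in a Random Field

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical studies of two kicked spins by Emerson and Ballentine suggested that quantum expectation values follow Liouville averages long after a wave packet has spread, with no help from decoherence. The relative differences appeared to be of order $1/l$, where $l$ is a spin quantum number.

Here the correspondence is proved, and its exact order found, for the same model in an arbitrarily weak random magnetic field. The two theories are compared in the same realization of the field, so a pure state stays pure. For an initial coherent state, the relative difference $\delta_n$ in $\langle L_z\rangle$ after $n$ kicks satisfies
$$\sum_{n\le T}\mathbb E\,\delta_n^2\;\asymp\; l^{-2/3}+T\,l^{-2}\qquad (T\ge C\ln l).$$
The upper bound extends to every initial state and every smooth observable. With probability tending to one, correspondence therefore holds at every kick of any interval that is short compared with the Heisenberg time.

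In root mean square, the $1/l$ rule is correct at late times but fails at the peak, where the difference is $l^{-1/3}$ up to a logarithm. The equilibrium fluctuations of the probability distributions are also derived, with their prefactors.

## 1. Introduction

Whether an isolated chaotic system has a classical limit over long times has been disputed for three decades. Zurek and Paz [1] argued that quantum and classical predictions separate after a time of order $\ln(1/\hbar)$ unless an environment intervenes. Ballentine, Yang and Zibin [2] stressed that the proper classical comparison is an ensemble obeying Liouville's equation, which can remain accurate after a single trajectory has failed.

### 1.1 Correspondence in Closed Systems

Emerson's thesis [3], based partly on work with Ballentine [4], tested the second view on two coupled spins with $l\le220$. It proposed that the largest relative difference between quantum and Liouville averages is $O(1/l)$. It also found equilibrium fluctuations of the probability distributions of relative size $l^{-1/2}$. Wiebe and Ballentine [5] later reported a power law for a model of Hyperion. All of these results are numerical.

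For general closed systems, Egorov's theorem reaches a fixed multiple of $\ln(1/\hbar)$ [6]. Han [7] reaches any such multiple for eigenfunctions on hyperbolic surfaces. For randomly perturbed dynamics in negative curvature, Eswarathasan and Rivière [8] prove equidistribution and Ingremeau and Vogel [9] prove Gaussian local statistics, at times that are at most logarithmic.

No theorem can cover every driving protocol. Hernández, Ranard and Riedel [10] squeeze a wave packet to width $\hbar^{2/3}$, apply a cubic pulse and magnify the result. This gives an order-one discrepancy in a smooth observable at logarithmic time. Their example leaves open what happens in a typical chaotic system.

### 1.2 Correspondence with Decoherence

Long-time theorems are available for open systems. With phase space diffusion of strength $D$, the error at time $t$ is at most $Ct(\hbar^2D^{-3/2}+\hbar^{1/2})$ [11]; see also [12, 13]. The threshold $D\sim\hbar^{4/3}$ is sharp [10].

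Averaging a state over a random field produces an open system. Theorems of this kind thus concern the mean $\mathbb E\,\delta_n$, in which discrepancies of opposite sign cancel. They do not bound $\mathbb E\,\delta_n^2$, which measures the discrepancy of the individual pure states.

Three questions remain:

1. Does Liouville correspondence hold at all times for a typical drive, without decoherence?
2. How large are the differences?
3. What fixes the equilibrium fluctuations?

This paper answers them for the coupled spins in a random field. Section 2 describes the model. Section 3 treats expectation values, and Section 4 treats probability distributions. The appendices prove the supporting estimates.

## 2. Description of the Model

### 2.1 The Quantum and Classical Dynamics

Set $\hbar=1$ and take
$$H=a(S_z+L_z)+\varepsilon\,[\mathbf B_1(t)\cdot\mathbf S+\mathbf B_2(t)\cdot\mathbf L]+c\,S_xL_x\sum_n\delta(t-n).\tag{1}$$
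The components of $\mathbf B_1,\mathbf B_2$ are independent Stratonovich white noises, and $\varepsilon>0$ is fixed but arbitrary. The model of [3] has $\varepsilon=0$.

The spins have quantum numbers $s,l$ and lengths $|\mathbf S|=\sqrt{s(s+1)}$, $|\mathbf L|=\sqrt{l(l+1)}$. Put $N_1=2s+1$, $N_2=2l+1$ and $N=N_1N_2$. As $l\to\infty$, the couplings $\gamma_1=c|\mathbf S|$ and $\gamma_2=c|\mathbf L|$ stay in a fixed compact subinterval of $(0,\infty)$. Their ratio is $r=\gamma_2/\gamma_1$.

In both theories, one period consists of a kick followed by the same rotation $g_n\in SO(3)\times SO(3)$. Only the following properties of these rotations are used. They are independent, and their common density $\omega$ with respect to Haar measure satisfies
$$\omega\in C^1,\qquad \omega>0,\qquad \omega(\Theta g^{-1}\Theta)=\omega(g).\tag{2}$$
Here $\Theta$ turns $\mathbf S$ by $\pi$ about $y$ and $\mathbf L$ by $\pi$ about $x$. For (1), $\omega$ is the heat kernel translated by the precession about $z$. Since $\Theta$ reverses that precession, (2) holds.

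The constants in $\lesssim$ and $\asymp$ depend only on $\omega$ and the interval of couplings. So does the rate $\alpha>0$, which may be decreased from line to line. Throughout, $l$ is sufficiently large.

### 2.2 The Multipole Representation

Let $\mathcal H=L^2(S^2\times S^2)$, with normalized measure. Use the orthonormal basis $|\mathbf k,\mathbf q\rangle=Y_{k_1q_1}\otimes Y_{k_2q_2}$ with polar axis $x$. The projection $\Pi_{\mathbf k}$ on the multipole $\mathbf k=(k_1,k_2)$ has rank $d_{\mathbf k}=(2k_1+1)(2k_2+1)$. Define
$$|\mathbf k|=1+k_1+k_2,\qquad \Lambda=\sum_{\mathbf k}|\mathbf k|\,\Pi_{\mathbf k}.$$
For $\lambda=2,4,8,\dots$, let $P_\lambda$ project on the shell $\lambda/2<|\mathbf k|\le\lambda$. Its rank is $O(\lambda^4)$.

The Stratonovich–Weyl correspondence [14] identifies $Y_{kq}$ with the tensor operator $T_{kq}$, normalized by $\mathrm{Tr}\,T_{kq}^\dagger T_{kq}=N_i$. Operators then form the subspace $\hat{\mathcal H}$ with $k_1<N_1$ and $k_2<N_2$. A function $f$ is quantized by projecting it on $\hat{\mathcal H}$. In particular, $L_z/|\mathbf L|$ has the same representative in both theories.

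The Wigner function $W$ of a state $\rho$ represents $N\rho$. It obeys
$$\mathrm{Tr}\,\rho\hat f=\langle f,W\rangle,\qquad \|W\|^2=N\,\mathrm{Tr}\rho^2\qquad(f\text{ real}).\tag{3}$$

The quantum kick multiplies $|m_1,m_2\rangle\langle m_1',m_2'|$ by $\exp[-ic(q_2\bar m_1+q_1\bar m_2)]$, where $q=m-m'$ and $\bar m=(m+m')/2$. The classical kick turns each spin about $x$ in proportion to the $x$ component of the other. The kicks therefore act on densities as
$$K=e^{-i(\gamma_1q_2Z_1+\gamma_2q_1Z_2)},\qquad \hat K=e^{-i(\gamma_1q_2\hat Z_1+\gamma_2q_1\hat Z_2)}.\tag{4}$$
Here $Z_i$ multiplies by the cosine of the polar angle, and $\hat Z_i$ multiplies by $\bar m_i$ divided by the spin length.

By the standard Clebsch–Gordan recurrences, both are symmetric tridiagonal matrices at fixed $q$, with zero diagonal. Their entries between $k-1$ and $k$ are $b_{kq}$ and $\vartheta_kb_{kq}$ respectively, where
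$$b_{kq}^2=\frac{k^2-q^2}{4k^2-1},\qquad \vartheta_k^2=\frac{(N_i^2-k^2)_+}{N_i^2-1}.\tag{5}$$
This extends $\hat K$ to all of $\mathcal H$. Both kicks are unitary, and conjugation by $\Theta$ inverts them. Both tridiagonal matrices have norm at most one, so for either,
$$|\langle k'|e^{-itZ}|k\rangle|\le\sum_{i\ge|k'-k|}|t|^i/i!.\tag{6}$$

Call $w>0$ a weight of order $\sigma$ if $w(x)/w(y)\le\max(x/y,y/x)^\sigma$. With constants depending on $\sigma$,
$$\|w(\Lambda)K^{\pm1}w(\Lambda)^{-1}\|\lesssim1,\qquad \|w(\Lambda)(\hat K-K)\,w(\Lambda)^{-1}\Lambda^{-3}\|\lesssim l^{-2}.\tag{7}$$
The first bound also holds for $\hat K$.

To see this, note that each generator in (4) has at most four entries per row. They have size $O(|\mathbf k|)$ and change $|\mathbf k|$ by one. Conjugation by $w(\Lambda)$ thus changes the generator by a bounded operator, and Gronwall's inequality gives the first bound. The entries of the two generators differ by $O(|\mathbf k|^3l^{-2})$, so Duhamel's formula gives the second.

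The second bound ceases to be small at the scale
$$\lambda_0=l^{2/3},$$
which corresponds to the width $\hbar^{2/3}$ in [10].

### 2.3 Initial States

As in [3], a product of SU(2) coherent states is compared with a product density $\rho_c$. The factor for a spin $j$ is proportional to $\exp[-2\sqrt{j(j+1)}\,(1-\cos\theta)]$, where $\theta$ is the angle from the direction of polarization. Call this a *coherent pair*. It satisfies
$$\|\rho_c\|\lesssim l,\qquad \|\Lambda^{-2}(W-\rho_c)\|^2\lesssim l^{-2}\ln l.\tag{8}$$

The first bound follows by integration. For the second, compare both factors with the spherical heat kernel at time $t=1/(2N_i)$, whose Legendre moments are $e^{-tk(k+1)}$.

The quantum moments are $\prod_{u=1}^k[(N_i-u)_+/(N_i+u)]^{1/2}$. Expanding the logarithm shows that they equal $e^{-tk(k+1)}+O(1/l)$, uniformly in $k$. The heat kernel is $t^{-1}e^{-\theta^2/4t}[1+O(t+\theta^2)]$ for $\theta\le1$, and exponentially small elsewhere. It is therefore within $O(1/l)$ of the classical factor in $L^1$.

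Hence $\|\Pi_{\mathbf k}(W-\rho_c)\|^2\lesssim d_{\mathbf k}l^{-2}$. Use this for $|\mathbf k|\le l$, and $\|W-\rho_c\|\lesssim l$ for the rest, to obtain (8).

## 3. Correspondence for Low Order Moments

### 3.1 Statement of the Results

Let $R_n$ be the action of $g_n$ on $\mathcal H$. Put $U_n=R_nK\cdots R_1K$, and define $\hat U_n$ with $\hat K$ and the same rotations. The quantum-classical difference for a real observable $f$ is
$$\delta_n=\langle f,\hat U_nW\rangle-\langle f,U_n\rho_c\rangle .$$
Write $\mathbb E$ for the average over the field, and set $n_*=\lceil C\ln l\rceil$ with $C$ sufficiently large.

**Theorem.** *(a) For every state $\rho$, every $\rho_c\in\mathcal H$ with unit integral, and every $T$,*
$$\sum_{n=0}^T\mathbb E\,\delta_n^2\lesssim\|\Lambda^2f\|^2\Big[(l^{-2/3}+Tl^{-2})\,\mathrm{Tr}\rho^2+\|\Lambda^{-2}(W-\rho_c)\|^2\Big].\tag{9}$$
*The choice $\rho_c=W$ is allowed. The same bound without the term $Tl^{-2}$ holds for $\sup_{n\ge0}\mathbb E\,\delta_n^2$.*

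*(b) For every coherent pair and $f=L_z/|\mathbf L|$,*
$$\sum_{n=0}^T\mathbb E\,\delta_n^2\asymp l^{-2/3}+Tl^{-2}\qquad(T\ge n_*),\tag{10}$$
$$\mathbb E\,\delta_n^2=\frac1{3(N+1)}+O(l^{-10})\qquad(n\ge n_*).\tag{11}$$

### 3.2 Characteristics of the Quantum and Liouville Dynamics

In statements made for both dynamics, hats are omitted, and the classical version is read with $l=N=\infty$. Let $\mathcal H_0$ be the mean-zero subspace of $\hat{\mathcal H}$ or $\mathcal H$. For operators on $\mathcal H_0$, define
$$\mathcal TX=\mathbb E\,U_1^*XU_1,\qquad\text{so that}\qquad\mathcal T^nX=\mathbb E\,U_n^*XU_n .$$
Appendices A–C prove the following estimates.

Both dynamics relax at a rate independent of the quantum numbers:
$$\Big\|\mathcal T^nX-\frac{\mathrm{Tr}X}{N^2-1}\,\mathbf 1\Big\|_{HS}\lesssim e^{-\alpha n}\|X\|_{HS}.\tag{12}$$
Both spend a limited time in each shell. For $u\in\mathcal H_0$,
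$$\sum_{n=0}^T\mathbb E\|P_\lambda U_nu\|^2\lesssim(1+T\lambda/l)^2\|u\|^2.\tag{13}$$

The classical dynamics also satisfies
$$\mathbb E\|\Lambda^{-3/2}U_nu\|^2\lesssim e^{-\alpha n}\|\Lambda^{-3/2}u\|^2.\tag{14}$$
Finally, let $f\in\mathcal H_0$ have $\|\Lambda^2f\|=1$. The classical operator $\mathcal G=\sum_{n\ge0}\mathcal T^n(|f\rangle\langle f|)$ obeys
$$\mathcal G\lesssim\Lambda^{-4},\qquad |\langle u,(\mathcal T\mathcal G)v\rangle|\lesssim\|\Lambda^{-3/2}u\|\,\|\Lambda^{-5/2}v\|.\tag{15}$$

The first bound in (15) is the upper half of Batchelor's spectrum for a stirred scalar, here in four dimensions and mode by mode. A cumulative form is known for random fluid flows [15], and individual modes can be very unevenly occupied [16].

This spectrum explains the exponent in the theorem. Errors are created near $\lambda_0$, where the observable has weight $\lambda_0^{-4}$ per mode. A pure state has $\|W\|^2\asymp l^2$, and $l^2\lambda_0^{-4}=l^{-2/3}$.

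### 3.3 Upper Bound on the Differences

Constants in $f$ do not affect $\delta_n$, so take $f$ of mean zero.

**Late times.** Applying (12) to $X=|f\rangle\langle f|$ gives, for both dynamics,
$$\mathbb E|\langle f,U_nu\rangle|^2=\|f\|^2\|u\|^2\big[(N^2-1)^{-1}+O(e^{-\alpha n})\big].\tag{16}$$
In the quantum case, $f$ is first projected on $\hat{\mathcal H}$. Choose $n_*$ so that $e^{-\alpha n_*}\le l^{-20}$. For a coherent pair, $\|W-1\|^2=N-1$ and $\|\rho_c\|\lesssim l$. Since $L_z/|\mathbf L|$ has squared norm $1/3$, this proves (11).

For part (a), normalize $\|\Lambda^2f\|=1$. By (15),
$$\sum_{n\ge0}\mathbb E|\langle f,U_n(W-\rho_c)\rangle|^2\lesssim\|\Lambda^{-2}(W-\rho_c)\|^2 .$$
We may therefore take $\rho_c=W$. Then (16) gives $\mathbb E\,\delta_n^2\lesssim l^{-2}\mathrm{Tr}\rho^2$ for $n\ge n_*$.

**Early times.** Put
$$W_n=\hat U_n(W-1),\qquad e_n=(\hat U_n-U_n)W,\qquad v_n=K^{-1}(\hat K-K)W_n .$$
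Then $\delta_n=\langle f,e_n\rangle$, $e_0=0$, and
$$e_{n+1}=R_{n+1}K(e_n+v_n).\tag{17}$$

Split $W_n$ at $\Lambda=\lambda_0$. Apply the second bound of (7) to the lower part and the first to the upper part. Since $n_*/l\le1/\lambda_0$, the quantum version of (13) gives, for $1<\sigma<3$,
$$\sum_{n\le n_*}\mathbb E\|\Lambda^{-\sigma}v_n\|^2\lesssim\|W\|^2\sum_\lambda\lambda^{-2\sigma}\min\Big(1,\frac\lambda{\lambda_0}\Big)^6\Big(1+\frac\lambda{\lambda_0}\Big)^2\lesssim\lambda_0^{-2\sigma}\|W\|^2.\tag{18}$$
Each $v_n$ is independent of the later rotations. Iterating (17) and using (14) with Young's convolution inequality yields
$$\sum_{n\le n_*}\mathbb E\|\Lambda^{-3/2}e_n\|^2\lesssim\lambda_0^{-3}\|W\|^2.\tag{19}$$

Write $\mathcal G'=\mathcal T\mathcal G=\mathcal G-|f\rangle\langle f|$ and $E_n=\mathbb E\langle e_n,\mathcal G'e_n\rangle\ge0$. Evaluating $\mathbb E\langle e_{n+1},\mathcal Ge_{n+1}\rangle$ with (17) gives
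$$\mathbb E\,\delta_{n+1}^2+E_{n+1}=E_n+\mathrm{Re}\,\mathbb E\langle2e_n+v_n,\mathcal G'v_n\rangle .$$
Sum over $n$. Apply the second bound of (15) and Cauchy–Schwarz, followed by (19) and by (18) with $\sigma=3/2$ and $5/2$. The result is
$$\sum_{n\le n_*}\mathbb E\,\delta_n^2\lesssim\lambda_0^{-4}\|W\|^2\lesssim l^{-2/3}\,\mathrm{Tr}\rho^2 .$$
This proves (a). Together with (8), it also gives the upper bound in (10).

### 3.4 Lower Bound on the Differences

By (11), it suffices to show that the sum up to $n_*$ is $\gtrsim l^{-2/3}$. The observable lies in the multipole $\mathbf o=(0,1)$.

**One kick.** Define
$$p(\mathbf k,\mathbf k')=\frac{\|\Pi_{\mathbf k'}K\Pi_{\mathbf k}\|_{HS}^2}{d_{\mathbf k}},\qquad p_\perp(\mathbf k,\mathbf k')=\min_{z\in\mathbb C}\frac{\|\Pi_{\mathbf k'}(K-z\hat K)\Pi_{\mathbf k}\|_{HS}^2}{d_{\mathbf k}}.\tag{20}$$
Then $p$ is a Markov kernel and $p_\perp\le p$. Appendix D supplies an $M$ such that, for each fixed $M'>M$,
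$$\sum_{\mathbf k'}p_\perp(\mathbf k,\mathbf k')\gtrsim1\qquad\text{for }\mathbf k\in\mathcal W=[M\lambda_0,M'\lambda_0]^2.\tag{21}$$

**Errors from different times cannot cancel.** Put $\kappa=\frac12\min\omega$. Following the usual splitting construction for Markov chains, mark each time independently with probability $\kappa$. Draw a marked rotation from Haar measure, and an unmarked one from $(\omega-\kappa)/(1-\kappa)$. This reproduces the law of the field.

Restrict to the event that time $1$ is marked, and list the marked times as $1=m_0<m_1<\cdots$. Let $V_t=KR\cdots RK$ be the evolution strictly between the rotations at $m_{t-1}$ and $m_t$. For a path of labels $\mathbf k_0,\dots,\mathbf k_i=\mathbf o$, set
$$B_0=\Pi_{\mathbf k_0}K\rho_c,\qquad B_t=\Pi_{\mathbf k_t}V_t\Pi_{\mathbf k_{t-1}} .$$
Define $\hat B_t$ likewise from $\hat K$ and $W$. By Schur orthogonality, the average of $\delta_{m_i}^2$ over the marked rotations is
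$$\frac19\sum_{\rm paths}\frac{\|B_0\otimes\cdots\otimes B_i-\hat B_0\otimes\cdots\otimes\hat B_i\|^2}{d_{\mathbf k_0}\cdots d_{\mathbf k_{i-1}}},\tag{22}$$
where the operator factors carry Hilbert–Schmidt norms.

Keep only those terms whose path visits $\mathcal W$ and whose next segment after the first visit is a single kick. In that tensor factor, project orthogonally to the quantum block. This annihilates the whole quantum product and cannot increase the norm.

What remains is governed by the classical Markov kernel
$$\bar p(\mathbf k,\mathbf k')=d_{\mathbf k}^{-1}\,\mathbb E\|\Pi_{\mathbf k'}V_1\Pi_{\mathbf k}\|_{HS}^2\ \ge\ \kappa\,p(\mathbf k,\mathbf k').$$
Let $\Gamma=\sum_{i\ge0}\bar p^{\,i}$. Let $H_{\mathcal W}$ be the kernel giving the first point visited in $\mathcal W$, and put $\nu_0(\mathbf k)=\|\Pi_{\mathbf k}K\rho_c\|^2$. Summing (22) over $i$ gives
$$\sum_{n\le n_*}\mathbb E\,\delta_n^2\ge\frac{\kappa^2}9\,(\nu_0H_{\mathcal W}\,p_\perp\Gamma)(\mathbf o)-O(l^{-18}).\tag{23}$$
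The error removes the retained terms with $m_i>n_*$. They total at most $\sum_{n>n_*}\mathbb E|\langle f,U_n\rho_c\rangle|^2$, which (16) bounds.

**Properties of the chain.** For any set $A$ of labels,
$$\Gamma(\mathbf k,A)=1_A(\mathbf k)+\frac\kappa{d_{\mathbf k}}\sum_{n\ge1}\mathbb E\|\Pi_AU_n\Pi_{\mathbf k}\|_{HS}^2 .$$
By (13), the expected number of visits to each shell is uniformly bounded. A chain started at a nonzero label therefore escapes to infinity. By (2), $\Theta V_1^*\Theta$ has the law of $V_1$, so $d_{\mathbf k}\bar p(\mathbf k,\mathbf k')$ is symmetric. With (15), this gives
$$\Gamma(\mathbf o,\mathbf k)=\tfrac13d_{\mathbf k}\Gamma(\mathbf k,\mathbf o)\lesssim d_{\mathbf k}|\mathbf k|^{-4}.\tag{24}$$

For a segment of $n$ kicks, (7) bounds the second moment of $|\mathbf k'|/|\mathbf k|$ by $C^n$. Segment lengths are geometric. By Jensen's inequality, some moment of order $\theta>0$ is thus uniformly bounded under $\bar p$.

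The expected number of upward jumps across the annulus $\lambda/M_0\le|\mathbf k|\le M_0\lambda$ is consequently at most
$$C\sum_{\lambda'\le2\lambda/M_0}(\lambda'/M_0\lambda)^\theta\lesssim M_0^{-2\theta},$$
where $\lambda'$ runs over shells. Fix $M_0$ large. From any nonzero label with $|\mathbf k|\le\lambda$, the chain then visits this annulus with probability at least $1/2$.

By (B1) below, two further single-kick steps make both coordinates comparable with $\lambda$, with probability $\gtrsim1$. Take $\lambda$ to be a large multiple of $\lambda_0$, and then take $M'$ large. We obtain
$$H_{\mathcal W}(\mathbf k,\mathcal W)\gtrsim1\qquad(\mathbf k\ne0,\ |\mathbf k|\le\lambda_0).\tag{25}$$

**The initial density.** The density $K\rho_c$ has mean distance $O(l^{-1/2})$ from a point. The product of Legendre polynomials of degrees $k_1,k_2$ centred there has central value $1$, Lipschitz constant $O(|\mathbf k|)$ and norm $d_{\mathbf k}^{-1/2}$. Testing against it shows that
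$$\nu_0(\mathbf k)\ge d_{\mathbf k}/4\qquad\text{for }|\mathbf k|\le\eta\sqrt l,$$
with a small fixed $\eta$.

Start the chain at $\mathbf o$, and let $\nu$ be the distribution of its first visit to $\eta\sqrt l/M_0^2\le|\mathbf k|\le\eta\sqrt l$. This measure has mass at least $1/2$. By (24), $\nu\lesssim l^{-2}\nu_0$.

Put $\nu'=\kappa\,\nu H_{\mathcal W}\,p_\perp$. The strong Markov property gives $\nu'\le\Gamma(\mathbf o,\cdot)$. By (21) and (25), $\nu'$ has mass $\gtrsim1$. By $p_\perp\le p$ and (7), at least half of that mass lies in $|\mathbf k|\le C\lambda_0$. Hence (24) and Cauchy–Schwarz give
$$(\nu_0H_{\mathcal W}\,p_\perp\Gamma)(\mathbf o)\gtrsim l^2\sum_{\mathbf k}\nu'(\mathbf k)\Gamma(\mathbf k,\mathbf o)\gtrsim l^2\sum_{\mathbf k}\frac{\nu'(\mathbf k)^2}{d_{\mathbf k}}\gtrsim l^2\lambda_0^{-4}=l^{-2/3}.$$
With (23), this completes the proof of the theorem.

### 3.5 Correspondence Scaling in the Macroscopic Limit

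For a coherent pair and a relative tolerance $\chi$, Chebyshev's inequality and (9) give
$$\mathbb P\Big(\max_{n\le T}|\delta_n|>\chi\Big)\lesssim\chi^{-2}\big(l^{-2/3}+Tl^{-2}\big).\tag{26}$$
With probability tending to one, no break occurs during any interval $T=o(N)$. The Heisenberg time is $N\asymp l^2$.

The quantity studied in [3] is the absolute peak $\delta L_z^{\max}=|\mathbf L|\max_{n\le T}|\delta_n|$, proposed there to be $O(1)$. For $n_*\le T\le l^{4/3}$, equation (10) gives
$$\frac{l^{2/3}}{\sqrt{\ln l}}\lesssim\big[\mathbb E(\delta L_z^{\max})^2\big]^{1/2}\lesssim l^{2/3}.\tag{27}$$
The root mean square peak is thus unbounded in units of $\hbar$, although it is a vanishing fraction of the system size.

Ehrenfest correspondence behaves differently. For $n\ge n_*$, (16) gives $\mathbb E|\langle\mathbf L\rangle|^2/|\mathbf L|^2=O(l^{-2})$, whereas this ratio is one on every trajectory. It therefore fails completely by a logarithmic time.

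## 4. Correspondence for the Probability Distributions

Consider a measurement of $L_z$ or $J_z=S_z+L_z$, with $n_b$ possible outcomes. Let $P_i$ be the quantum probabilities for a coherent pair. Let $P_i^c$ be the classical probabilities of unit bins centred on the eigenvalues. The relative deviation used in [3] is
$$\mathcal R^2=n_b\sum_i(P_i-P_i^c)^2 .$$

Write $\bar P_i$ for the rank of the $i$th spectral projector divided by $N$. Applying (16) to the traceless part of that projector gives
$$\mathbb E(P_i-\bar P_i)^2=\frac{\bar P_i(1-\bar P_i)}{N+1}+O(l^{-18})\qquad(n\ge n_*).$$
The leading term is the familiar variance for a uniformly random pure state.

The classical version of (16) applies to the indicator of a bin. It shows that $P_i^c$ is within $O(l^{-9})$ of its microcanonical value in root mean square. The microcanonical density is flat for $L_z$ and trapezoidal for $J_z$. In both cases its bin probabilities are $\bar P_i+O(l^{-2})$, with $\bar P_i=O(1/l)$. Therefore $(\mathbb E\mathcal R^2)^{1/2}=\sqrt{n_b/N}+O(1/l)$, or
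$$(\mathbb E\mathcal R^2)^{1/2}=\frac{A}{\sqrt{n_b}}+O(1/l),\qquad A_{L_z}=\sqrt r,\qquad A_{J_z}=\sqrt r+\frac1{\sqrt r}.\tag{28}$$

At $r=1.1$, these prefactors are $1.049$ and $2.002$. The fits reported in [3] for the periodic model in its globally chaotic regime are $1.032\pm0.02$ and $2.00\pm0.04$.

## 5. Discussion

For the randomly driven spins, Liouville correspondence needs no decoherence. It holds in mean square uniformly over all times, and with high probability simultaneously at all times well below the Heisenberg time. The scale responsible for the breakdown in [10] still determines the error, but under a random drive its contribution is $l^{-2/3}$ in mean square.

The result has three limitations.

First, the constants depend on $\varepsilon$ and have not been made explicit. A diagonal argument allows $\varepsilon\to0$ slowly with $l$, at the cost of factors $l^{o(1)}$. The finite-time classical limit is then exactly the map of [3].

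Second, nothing is proved here for the strictly periodic chaotic model. The theorem cannot hold at $\varepsilon=0$ for all parameters. Take $a=0$, integer $s=l$ and $c=2\pi/l$, with both spins initially along $z$. The quantum state returns exactly at $n=l$. At that time the classical rotation angle $2\pi S_x$ is smoothly spread over a range of order $\sqrt l$, so the Liouville average of $L_z/|\mathbf L|$ tends to zero.

Third, the lower bound concerns the mean square and may be carried by rare realizations. It does not determine the median peak, and it does not contradict the finite-$l$ periodic data of [3].

## Appendix A. Relaxation Uniform in the Quantum Numbers

This appendix proves (12). Reducing second moments to an invariant subspace is familiar from random circuits [17]. The last step is a dyadic uncertainty argument in the manner of Shubin, Vakilian and Wolff [18].

Write $\mathcal AX=\mathbb E\,R_1^*XR_1$. The corresponding Haar average is
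$$\mathcal A_0X=\sum_{\mathbf k}d_{\mathbf k}^{-1}\,\mathrm{Tr}(\Pi_{\mathbf k}X)\,\Pi_{\mathbf k}.$$
We have $\mathcal A=\kappa\mathcal A_0+(1-\kappa)\mathcal A'$, where $\mathcal A'$ is another rotation average. These maps are Hilbert–Schmidt contractions that preserve the trace and the identity.

Expanding $\mathcal T^2$ shows that the following is enough. For rotation-invariant $X$ on $\mathcal H_0$ with $\|X\|_{HS}=1$, traceless in the quantum case, the number $\langle X,K^*XK\rangle$ is real and
$$|\langle X,K^*XK\rangle|\le1-\beta\tag{A1}$$
for a fixed $\beta>0$.

Only the quantum case needs proof. As $l\to\infty$, $\hat K\to K$ strongly, and a fixed finite-rank $X$ has vanishing Hilbert–Schmidt component along the identity. The classical case follows.

**Two bases.** For one spin, the rotation-invariant maps on operators have two orthonormal bases, indexed by $0\le k,j<N_i$:
$$e_k=\frac{\Pi_k}{\sqrt{2k+1}},\qquad e_j'=\frac{\sqrt{2j+1}}{N_i}\,\mathcal E_j,\qquad \mathcal E_j(Y)=\frac1{2j+1}\sum_{\Delta=-j}^jT_{j\Delta}YT_{j\Delta}^\dagger .$$
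Each $\mathcal E_j$ is a unital quantum channel, so its eigenvalues have modulus at most one. Thus
$$|\langle e_k,e_j'\rangle|\le\frac{\sqrt{(2k+1)(2j+1)}}{N_i},\qquad \|1_{k\le x}\,1_{j\le y}\|\le\frac{(x+1)(y+1)}{N_i}.\tag{A2}$$
The indicators denote projections diagonal in the respective bases.

**The effect of a kick.** Extend $X$ by zero on constants. For each spin, label the matrix entry taking $|\tilde m\rangle\langle\tilde m'|$ to $|m\rangle\langle m'|$ by
$$q=m-m'=\tilde m-\tilde m',\qquad\Delta=m-\tilde m .$$
Conjugation by $\hat K$ multiplies an entry by $e^{ic(q_1\Delta_2+q_2\Delta_1)}$.

The squared moduli of the entries form a probability distribution; denote its mean by $\mathsf E$. Each single-spin $\Pi_k$ is a real symmetric matrix. The distribution is therefore even in $\Delta_1$ and $\Delta_2$ separately, and
$$\langle X,\hat K^*X\hat K\rangle=\mathsf E[\cos(cq_1\Delta_2)\cos(cq_2\Delta_1)].$$
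This is real, with modulus at most
$$1-\tfrac12\mathsf E\sin^2(cq_1\Delta_2)-\tfrac12\mathsf E\sin^2(cq_2\Delta_1).\tag{A3}$$

Expand $X=\sum x_{kj}\,e_k\otimes e_j'$. By orthogonality of the tensor operators, the law of $(q_1,\Delta_2)$ is a mixture of uniform laws on the integer rectangles $[-k,k]\times[-j,j]$, with weights $|x_{kj}|^2$.

Fix a small $\eta$ and suppose $kj>\eta l$. Choose integers $1\le u\le k$ and $1\le v\le j$ with $\eta l/2\le uv\le\eta l$. The alternating sum of $q\Delta$ over the corners of a $u\times v$ rectangle is $uv$, so
$$\sin^2(cuv)\le4\sum_{\rm corners}\sin^2(cq\Delta).$$
Average over all placements of this rectangle. The uniform mean of $\sin^2(cq\Delta)$ is then at least $\sin^2(cuv)/64\gtrsim\eta^2$.

Put $Q_1=1_{k_1j_2\le\eta l}$ and $Q_2=1_{k_2j_1\le\eta l}$. By (A3), estimate (A1) will follow from
$$\|(1-Q_1)X\|+\|(1-Q_2)X\|\ge\tfrac12 .$$
The left side is at least $1-|\langle X,Q_1Q_2X\rangle|$.

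**The uncertainty estimate.** Split $Q_1=A_1+B_1+C_1$, where
$$A_1=1_{k_1=0},\qquad B_1=1_{k_1\ge1,\ j_2=0},\qquad C_1=1_{1\le k_1j_2\le\eta l}.$$
Split $Q_2$ in the same way with the spins exchanged.

The product $A_1A_2$ projects on $e_0\otimes e_0$. By (A2), $B_1B_2$ is within $O(1/l)$ of the projection on $e_0'\otimes e_0'$. Both vectors are orthogonal to $X$, because $X$ vanishes on constants and is traceless.

Each product of unlike letters has norm $O(\eta)$ by (A2). For example, $B_2+C_2\le1_{j_1\le\eta l}$ handles $A_1(B_2+C_2)$, and $C_2\le1_{k_2\le\eta l}$ handles $B_1C_2$. The others are symmetric to these.

Finally, split $C_i$ into orthogonal pieces $C_{i,u}$ with $2^u\le k_i<2^{u+1}$. On such a piece, the label $j$ of the other spin lies in $[1,\eta l2^{-u}]$. Applying (A2) to whichever spin gives the smaller bound yields
$$\|C_{1,u}C_{2,v}\|\lesssim\eta\,2^{-|u-v|}.$$
Schur's test gives $\|C_1C_2\|\lesssim\eta$. Hence $|\langle X,Q_1Q_2X\rangle|\le1/2$ for small $\eta$, which proves (A1).

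## Appendix B. Spreading over the Multipoles

Define $p$ by (20) for either dynamics, and let $p^2$ be its two-step kernel. The claim is as follows.

*For each $\epsilon>0$ there are $M,\eta>0$ such that, whenever $|\mathbf k|\le\eta l$, all but $\epsilon$ of the probability $p^2(\mathbf k,\cdot)$ lies on labels satisfying*
$$\frac{|\mathbf k|}M\le1+k_1',\ 1+k_2'\le M|\mathbf k|,\qquad p^2(\mathbf k,\mathbf k')\le\frac M{|\mathbf k|^2}.\tag{B1}$$

Call such labels *regular*. By (7), the probability of $|\mathbf k'|>M_1|\mathbf k|$ is small for large $M_1$. For $M\ge M_1$, at most $(2M_1+1)|\mathbf k|^2/M$ of the remaining labels are irregular. It therefore suffices to prove that, along any sequence,
$$h=1/|\mathbf k|\to0,\quad hl\to\infty,\quad h^2\,\#A\to0\quad\Longrightarrow\quad p^2(\mathbf k,A)\to0.\tag{B2}$$
We pass freely to subsequences on which bounded parameters converge.

**One spin.** Suppose $(hk,hq,ht)\to(\xi_0,\mu,\tau)$, with $0<|\mu|<\xi_0$ and $\tau\ne0$. We show that $e^{-itZ}|k\rangle$ is, up to an arbitrarily small fixed error in norm, a vector whose entries are $O(h^{1/2})$.

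Identify $|k\rangle$ with $e^{ik\psi}$ on a circle, and let $\xi$ be the momentum $hk$. On compact subsets of $\xi>|\mu|$, (5) makes $Z$ a semiclassical operator with real symbol. For both dynamics the symbol converges, with all derivatives, to
$$z=\sqrt{1-\mu^2/\xi^2}\,\cos\psi .$$
Hamilton's equations give $(\xi^2)''=2(1-z^2)$, with $z$ conserved. The orbit from $(\psi,\xi_0)$ thus has
$$\xi(\tau)^2=\Big(\xi_0+\tau\sqrt{1-\mu^2/\xi_0^2}\,\sin\psi\Big)^2+\tau^2\mu^2/\xi_0^2 .$$
This function of $\psi$ has finitely many critical points, among them the zeros of $\cos\psi$.

Remove small neighbourhoods of those points from $e^{ik\psi}$, at arbitrarily small cost in norm. Split the rest into finitely many pieces $\chi(\psi)e^{ik\psi}$, with each $\chi$ smooth and supported on a noncritical arc.

We use the fixed-time Egorov theorem [19]. Conjugation by the propagator composes a symbol with the flow, up to $O(h)$ in norm, and the flow transports microlocal supports up to $O(h^\infty)$. Both statements are uniform over bounded families of symbols.

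Since $z\ne0$ on each arc, its orbits stay in a compact subset of $\xi>|\mu|$. We may cut off $Z$ outside a neighbourhood of this set, with error $O(h^\infty)$. Under the flow of the $h$-dependent symbol, the arc at $\xi=hk$ becomes a graph $\psi=\phi_h(\xi)$. Extend $\phi_h$ to a real function with uniformly bounded derivatives.

The symbol $e^{i\psi}-e^{i\phi_h(\xi)}$ vanishes on that graph. By Egorov's theorem, its quantization sends $y=e^{-itZ}\chi e^{ik\psi}$ to a vector of norm $O(h)$. Explicitly,
$$\sum_{k'}\big|y_{k'-1}-e^{i\phi_h(hk')}y_{k'}\big|^2=O(h^2).$$
Cauchy–Schwarz now gives
$$\max_{k'}|y_{k'}|^2\le\sum_{k'}\big||y_{k'}|^2-|y_{k'-1}|^2\big|=O(h),$$
as claimed. This is a discrete version of the standard sup-norm bound for quasimodes [19].

**One kick away from the axes.** Let $\mathbf k'$ be any labels with $h\mathbf k'$ converging in $(0,\infty)^2$. By (4), $p(\mathbf k',A)$ is the average over $\mathbf q$ of
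$$\big\|1_A\big(e^{-i\gamma_1q_2Z_1}|k_1'\rangle\otimes e^{-i\gamma_2q_1Z_2}|k_2'\rangle\big)\big\|^2 .$$
For almost every limiting value of $h\mathbf q$, the one-spin result applies to both factors. Up to an arbitrarily small error, the expression is then $O(h^2\#A)$. Bounded convergence gives $p(\mathbf k',A)\to0$, uniformly for $h\mathbf k'$ in compact subsets of $(0,\infty)^2$.

**Leaving the axes.** For $u\ge1$ and $1\le k_2\le\pi/c$, we claim that
$$p(\mathbf k,\{k_1'\le u\})\lesssim\sqrt{u/k_2}.\tag{B3}$$
The classical case, with no upper limit on $k_2$, again follows from the quantum case by strong convergence.

On the first spin, take $X=\sum_ke^{-k(k+1)/u^2}\Pi_k$. It dominates $e^{-2}$ times the projection on $k\le u$. It is a heat-kernel average of rotations, hence an invariant channel. The $\mathcal E_j$ have Choi matrices with orthogonal supports, so $X=\sum_j\pi_j\mathcal E_j$ for a probability distribution $\pi_j$.

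By (A2), $\pi_j\lesssim(2j+1)u^2/N_1^2$. Splitting the sum at $2j+1=N_1/u$ gives
$$\sum_j\frac{\pi_j}{2j+1}\lesssim\frac u{N_1}.$$
At fixed $q_2$, conjugation by the kick followed by Haar averaging of the first spin multiplies $\mathcal E_j$ by
$$\frac1{2j+1}\sum_{|\Delta|\le j}e^{icq_2\Delta}.$$
Its modulus is at most $\min\{1,\pi/[(2j+1)c|q_2|]\}$. The resulting operator thus has norm $\lesssim\min(1,u/|q_2|)$. Averaging over $|q_2|\le k_2$ proves (B3).

**Conclusion.** By symmetry, assume $k_2\ge k_1$. Then (B3) shows that $hk_1'$ is unlikely to be near zero. If $hk_1$ has a positive limit, the same holds for $hk_2'$. If instead $hk_1\to0$, then (6) gives $h(k_2'-k_2)\to0$ in probability. Large values are controlled by (7).

After one kick, the laws of $h\mathbf k'$ are therefore tight in $(0,\infty)^2$. The estimate away from the axes applies to the second kick and proves (B2).

## Appendix C. Occupation of the Multipole Shells

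### A contraction inequality

For a weight $w$ of order $4$, put $\|X\|_w=\|w(\Lambda)^{1/2}Xw(\Lambda)^{1/2}\|$. For $X\ge0$ on $\mathcal H_0$, both dynamics satisfy an inequality of Lasota–Yorke type:
$$\|\mathcal T^3X\|_w\le\tfrac12\|X\|_w+C\sup_\lambda\frac{w(\lambda)}{\lambda^4}\mathrm{Tr}(P_\lambda X)+C\,w(l)\|X\|.\tag{C1}$$
The last term is absent in the classical case.

To prove it, put $x_{\mathbf k}=\mathrm{Tr}(\Pi_{\mathbf k}X)/d_{\mathbf k}$. Since $\mathcal A\le(\max\omega)\mathcal A_0$ on positive operators,
$$\mathcal T^3X\le(\max\omega)^3\,K^*\Big(\sum_{\mathbf k}(p^2x)_{\mathbf k}\Pi_{\mathbf k}\Big)K .$$
By (7), it remains to bound $w(|\mathbf k|)(p^2x)_{\mathbf k}$.

Suppose $|\mathbf k|\le\eta l$. Regular labels satisfy $p^2(\mathbf k,\mathbf k')\le M^3|\mathbf k|^{-4}d_{\mathbf k'}$. They occupy boundedly many shells, all comparable with $|\mathbf k|$, and give the second term of (C1).

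On irregular labels, use $x_{\mathbf k'}\le\|X\|_w/w(|\mathbf k'|)$. By (7), the ratio $w(|\mathbf k|)/w(|\mathbf k'|)$ has bounded second moment under $p^2$. These labels therefore contribute at most $C\sqrt\epsilon\,\|X\|_w$. A small fixed $\epsilon$ gives the first term.

For $\eta l<|\mathbf k|\lesssim l$, the bound $(p^2x)_{\mathbf k}\le\|X\|$ gives the last term.

### Proof of (13)

We may assume $\lambda\lesssim l$. Put $X_n=\mathcal T^nP_\lambda$. By (12),
$$\mathrm{Tr}(P_{\lambda'}X_n)\lesssim\lambda'^2\|X_n\|_{HS}\lesssim\lambda'^2\lambda^2\big(e^{-\alpha n}+\lambda^2/l^2\big).\tag{C2}$$
Iterate (C1) with $w(x)=\min(x/\lambda,\lambda/x)^2$, using $\|X_n\|\le1$. This gives $\|X_n\|_w\lesssim e^{-\alpha n}+\lambda^2/l^2$, and hence
$$\mathbb E\|P_\lambda U_nP_\lambda u\|^2\lesssim\big(e^{-\alpha n}+\lambda^2/l^2\big)\|u\|^2.\tag{C3}$$

Now decompose according to the first entrance into the shell. Put $y_0=u$ and $y_{m+1}=R_{m+1}K(1-P_\lambda)y_m$. Unitarity gives $\sum_m\|P_\lambda y_m\|^2\le\|u\|^2$. Moreover,
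$$P_\lambda U_nu=\sum_{m=0}^nP_\lambda U_nU_m^{-1}P_\lambda y_m .$$
The vector $y_m$ is independent of $U_nU_m^{-1}$. Apply (C3) to each term, then Minkowski's and Young's inequalities. Since $\sum_{n\le T}(e^{-\alpha n/2}+\lambda/l)\lesssim1+T\lambda/l$, this proves (13).

### Proof of (14)

In the classical case, combine (C2) with $\mathrm{Tr}X_n\lesssim\lambda^4$. For $\sigma=5/2$ and $7/2$, interpolation gives
$$\mathrm{Tr}(P_{\lambda'}X_n)\lesssim e^{-\alpha n}\lambda^\sigma\lambda'^{\,4-\sigma}.$$
Iterating (C1) with $w(x)=(x/\lambda)^\sigma$ gives $X_n\lesssim e^{-\alpha n}\lambda^\sigma\Lambda^{-\sigma}$. Taking the better of the two exponents,
$$\mathbb E\|\Lambda^{-3/2}P_\lambda U_nP_{\lambda'}u\|^2\lesssim e^{-\alpha n}\min\Big(\frac\lambda{\lambda'},\frac{\lambda'}\lambda\Big)^{1/2}\|\Lambda^{-3/2}P_{\lambda'}u\|^2 .$$
Schur's test over the shells proves (14).

### Proof of (15)

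By (2), $\Theta U_n^*\Theta$ has the law of $KR_n\cdots KR_1$. Rotations commute with $P_\lambda$, so
$$\mathbb E\|P_\lambda U_n^*f\|^2=\mathbb E\|P_\lambda U_nR_0\Theta f\|^2,$$
where $R_0$ is one more independent rotation. By (13), the partial sums $\mathcal G_T$ of $\mathcal G$ therefore satisfy $\mathrm{Tr}(P_\lambda\mathcal G_T)\lesssim1$.

Take $w(x)=x^4$. The norm $\|\mathcal G_T\|_w$ is finite by (7), and
$$\mathcal G_T\le\sum_{n=0}^2\mathcal T^n(|f\rangle\langle f|)+\mathcal T^3\mathcal G_T .$$
Thus (C1) gives $\|\mathcal G_T\|_w\le\frac12\|\mathcal G_T\|_w+C$. Letting $T\to\infty$ proves the first bound in (15).

The operator $Y=\Lambda^2\mathcal G\Lambda^2$ is now bounded. Conjugating $\mathcal AY$ by a rotation merely translates $\omega$. Since $\omega\in C^1$, the commutators of $\mathcal AY$ with the rotation generators are bounded.

It follows that $\mathcal AY$ is bounded in the norm $\|\Lambda\,\cdot\|$, and by interpolation in the norm $\|\Lambda^{1/2}\cdot\|$. The second bound in (15) follows from (7) and
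$$\mathcal T\mathcal G=K^*\Lambda^{-2}(\mathcal AY)\Lambda^{-2}K .$$

## Appendix D. The Two Kicks at the Critical Scale

This appendix proves (21). The idea is that, for suitable $\mathbf q$, the quantum correction shifts $q_2$ by one unit.

Fix $\mathbf k\in\mathcal W$, and define sequences indexed by $\mathbf k'$:
$$u_{\mathbf q}(\mathbf k')=i^{|\mathbf k'|-|\mathbf k|}\langle\mathbf k',\mathbf q|K|\mathbf k,\mathbf q\rangle .$$
Define $\hat u_{\mathbf q}$ likewise. These are real unit vectors, because the generators are real and change $|\mathbf k|$ by one.

The minimizing coefficient in (20) can therefore be taken to be a real function $z(\mathbf k')$. With $y_{\mathbf q}=u_{\mathbf q}-z\hat u_{\mathbf q}$,
$$\sum_{\mathbf k'}p_\perp(\mathbf k,\mathbf k')=\frac1{d_{\mathbf k}}\sum_{\mathbf q}\|y_{\mathbf q}\|^2 .$$
Put $\mathbf q'=\mathbf q+(0,1)$. Since $z$ is real and independent of $\mathbf q$,
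$$\big|\langle\hat u_{\mathbf q'},u_{\mathbf q}\rangle-\langle\hat u_{\mathbf q},u_{\mathbf q'}\rangle\big|\le\|y_{\mathbf q}\|+\|y_{\mathbf q'}\|.\tag{D1}$$

Let $\vartheta=\vartheta_{k_1}$ for the first spin, and set $q_*=(1-\vartheta)^{-1}\asymp l^2/k_1^2$. Consider
$$q_*\le q_2\le(1+\eta)q_*,\qquad |q_1|\le\eta\lambda_0/M'^2 .\tag{D2}$$
Here $q_*/k_i\lesssim M^{-3}$ for both spins. For large $M$, these labels are admissible. They make up a positive fraction of all $\mathbf q$, depending on $\eta$ and $M'$ but not on $l$.

The error constants below do not depend on $\eta$, $M$ or $M'$, once $l$ is large. By (6), only matrix entries near $k_1$ or $k_2$ matter in Duhamel's formula.

**The second spin.** Compare $Z_2$ and $\hat Z_2$ at $q_2$ and at $q_2+1$. On $|k-k_2|\le k_2/2$, the entries of these four matrices differ by $O(k_2^2/l^2+1/k_2)$. They act for the time $\gamma_2q_1$. By (D2), the four evolved sequences agree to $O(\eta)$.

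**The first spin.** On $|k-k_1|\le Cq_*$, we have $|\vartheta_k-\vartheta|\lesssim q_*k_1/l^2$. Replacing $\hat Z_1$ by $\vartheta Z_1$ therefore costs
$$O(q_*^2k_1/l^2)=O(M^{-3}).$$
By (D2), $\vartheta q_2=q_2-1+O(\eta)$ and $\vartheta(q_2+1)=q_2+O(\eta)$.

Combining the two spins gives
$$\langle\hat u_{\mathbf q'},u_{\mathbf q}\rangle=1+O(\eta+M^{-3}),$$
$$\langle\hat u_{\mathbf q},u_{\mathbf q'}\rangle=\langle k_1|e^{-2i\gamma_1Z_1}|k_1\rangle+O(\eta+M^{-3}).$$
The entries of $Z_1$ near $k_1$ are $\frac12+O(\eta)$. The last matrix element is thus $J_0(2\gamma_1)+O(\eta)$, where $J_0$ is the Bessel function.

The number $1-J_0(2\gamma_1)$ is bounded below by a positive constant on the allowed interval of couplings. Choose $\eta$ small and $M$ large. The left side of (D1) is then bounded below throughout (D2), and summing its square over those $\mathbf q$ proves (21).
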